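\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MC}{{\mathcal C}_{2,n}^1}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Abstract 3-Rigidity and Bivariate $C_2^1$-Splines:\\
A Short Proof of the Combinatorial Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clinch, Jackson and Tanigawa expressed the rank function of the generic
$C_2^1$-cofactor matroid as a minimum over sequences of copies of $K_5$, and
showed that its nonempty cyclic flats have simplicial vertices. We prove both
statements directly from the cofactor matrix, by linear algebra and elementary
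counting. The original proof depends on their earlier theorem that this matroid
is the unique maximal $K_5$-matroid. Ours does not, and it yields that theorem as
a corollary.
\end{abstract}

\noindent\textbf{Keywords:} graph rigidity, cofactor matroid, bivariate spline,
cyclic flat, simplicial vertex

\section{Introduction}

A \emph{bar-joint framework} in $\R^d$ is a graph whose vertices are placed at
points of $\R^d$ and whose edges are regarded as bars of fixed length. When the
points are generic, its rigidity is governed by a matroid on the edges of the
graph. For $d=2$, Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Lam} described
this matroid by a count of edges and vertices. The corresponding count fails for
$d=3$, and this led to the study of matroids which share the basic properties of
the rigidity matroid. Graver~\cite{G91} axiomatized them as \emph{abstract
rigidity matroids}. Whiteley~\cite{W96} showed that the theory of bivariate
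splines provides an abstract 3-rigidity matroid on $E(K_n)$, the \emph{generic
$C_2^1$-cofactor matroid} $\MC$, and conjectured that it coincides with the
generic 3-dimensional rigidity matroid.

Clinch, Jackson and Tanigawa determined $\MC$ in two papers. The
first~\cite{CJT1} shows that $\MC$ is the unique maximal \emph{$K_5$-matroid},
that is, matroid on $E(K_n)$ having all copies of $K_5$ among its circuits. The
main theorem of the second~\cite[Theorem~5.7]{CJT2} states that the rank of an
edge set $X$ is the least value of
\[
|X\cup C_1\cup\dots\cup C_t|-t,
\]
where $C_1,\dots,C_t$ are copies of $K_5$, each with an edge in none of its
predecessors. It also states that every nonempty cyclic flat has a vertex whose
neighbors are pairwise adjacent and which has degree three in some base of the
flat. Applications can be found in \cite{CJT2,JJV}. A recent
preprint~\cite{Gr26} adapts the induction of \cite{CJT1} to prove maximality for
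the 3-dimensional rigidity matroid, which makes the same formula a
characterization of generic rigidity in $\R^3$. For the algorithmic problem
see~\cite{Alg26}.

The existing proof of the rank formula is long. The maximality theorem requires
that 0-extension, 1-extension, vertex splitting, X-replacement and double
V-replacement preserve independence, and the last of these occupies three
sections of \cite{CJT1}. In \cite{CJT2}, maximality is combined with the theory
of matroid erections to cover cyclic flats by copies of $K_5$. Ear decompositions
of matroids then supply a base with a vertex of low degree, and the two parts of
the theorem are proved by a simultaneous induction.

We give a short proof of the whole theorem (Theorem~\ref{thm:main} below) which
assumes none of these results, and indeed nothing beyond basic facts on graphs
and matroids. Its starting point is to scale the ten rows of a copy of $K_5$ so
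that their sum is zero. The effect of a vertex of degree four or five on its
neighbors then becomes a sum of simple fractions in the position of that vertex,
and can be read off from the poles. We find that a dependence at such a vertex
forces its neighbors to form a clique in the closure, unless the
\emph{difference} of the scaled rows of two disjoint edges lies in a row space
which contains neither of them. A short induction shows that this never happens.
Finally, by computing the rank along a vertex ordering and along its reverse, we
find a vertex to which these facts apply.

The closest earlier work is \cite{CJT1,CJT2}, and we keep two of its ideas. One
is to isolate an exceptional configuration at a vertex of degree five, and to
exclude it by removing another vertex of small degree from a minimal
counterexample. This comes from \cite{CJT1} and is also followed in \cite{Gr26}.
In \cite{CJT1} the object to be excluded is a special motion, and the induction
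runs over frameworks with at most two degrees of freedom. Here it is a single
vector with two terms, and motions play no part. The other idea, from
\cite{CJT2}, is to look for a vertex whose deletion lowers the rank by at most
four, show that it is simplicial, and build the sequence of copies of $K_5$ by
removing it. Further attributions are given where the ideas are used.

Section~\ref{sec:cofactor} defines the matroid and sets up the simple fractions.
Section~\ref{sec:small} treats vertices of degree four and five. The rank formula
and the maximality theorem are proved in Section~\ref{sec:char}, and
Section~\ref{sec:close} contains some remarks.

\section{The cofactor matroid}\label{sec:cofactor}

We follow \cite{Ox} for matroid terminology. A set is \emph{cyclic} if it is a
union of circuits. Let $V=V(K_n)$. We identify $X\subseteq E(K_n)$ with the graph
formed by its edges, and write $V(X)$, $N_X(v)$ and $d_X(v)$ for its vertex set,
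neighbor sets and degrees. Deleting the edges at $v$ gives $X-v$. The set of all
edges between vertices of $S\subseteq V$ is $K(S)$. We often use numerals as
names for vertices.

Fix points $p_i\in\R^2$, $i\in V$, whose coordinates are algebraically
independent over $\Q$, and put $D(a,b)=(a^2,ab,b^2)$. A vector in $(\R^3)^V$ has
one \emph{block} of three entries for each vertex. Let $R_{ij}$ be the vector
with $i$-block $D(p_j-p_i)$, with $j$-block $-D(p_j-p_i)$, and with all other
blocks zero. Thus $R_{ji}=-R_{ij}$. We call $R_{ij}$ the \emph{row} of the edge
$ij$, and write $\spn{X}$ for the span of the rows of the edges in $X$. The
matroid $\MC$ has rank function $r(X)=\dim\spn{X}$. Its closure operator is
denoted by $\cl$.

\subsection{\boldmath The dependence on $K_5$}

For $x\in\R^2$ let $\ell_{ij}(x)=\det(p_j-p_i,\,x-p_i)$. This affine function
vanishes on the line through $p_i$ and $p_j$, which we call the \emph{line $ij$},
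and $\ell_{ji}=-\ell_{ij}$. For a set $S$ of five vertices and $ij\in K(S)$, put
\[
e^S_{ij}=\frac{R_{ij}}{\prod_{k\in S\setminus\{i,j\}}\ell_{ij}(p_k)}.
\]
The denominator has three factors, so $e^S_{ij}=e^S_{ji}$. The properties of
$\MC$ in the next lemma are well known, see \cite{W96}.

\begin{lemma}\label{lem:basic}
{\rm (a)} The $v$-blocks of the rows of any three or fewer edges at $v$ are
linearly independent. Hence every circuit has minimum degree at least four.\\
{\rm (b)} If $|S|=5$, then $K(S)$ is a circuit and
\begin{equation}\label{eq:K5}
\sum_{ij\in K(S)}e^S_{ij}=0.
\end{equation}
{\rm (c)} If $|V(X)|\geq3$, then $r(X)\leq 3|V(X)|-6$.
\end{lemma}

\begin{proof}
The blocks in (a) are nonzero multiples of vectors $(1,t,t^2)$ with distinct
slopes $t$, so they are independent.

The $i$-block of the sum in (\ref{eq:K5}) is
$\sum_j D(d_j)/\prod_{k\neq j}\det(d_j,d_k)$, where $d_j=p_j-p_i$ and $j,k$ range
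over $S-i$. This expression is homogeneous of degree $-1$ in each $d_j$, so to
show that it vanishes we may take $d_j=(1,t_j)$. Up to sign, its entries are then
$\sum_j t_j^s/\prod_{k\neq j}(t_j-t_k)$ for $s=0,1,2$. By Lagrange interpolation
at the four points $t_j$, this is the coefficient of $t^3$ in $t^s$, which is
zero. So $K(S)$ contains a circuit, and by (a) that circuit is all of $K(S)$.

For (c), fix three vertices of $X$. By (b), the $3|V(X)|-6$ edges of $K(V(X))$
which meet them span $K(V(X))$.
\end{proof}

\subsection{Moving one vertex}

For $v\in V$ and $N\subseteq V-v$, let $L(v,N)$ be the space of those linear
combinations of the rows $R_{vi}$, $i\in N$, whose $v$-block is zero. These rows
are independent, as their other blocks show. So Lemma~\ref{lem:basic}(a) gives
$\dim L(v,N)=\max\{|N|-3,0\}$. For a set $T$ of four vertices and a variable
point $x\in\R^2$, define
\[
\Phi_T(x)=\sum_{ij\in K(T)}
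\frac{R_{ij}}{\ell_{ij}(x)\prod_{k\in T\setminus\{i,j\}}\ell_{ij}(p_k)}.
\]
If $v\notin T$, then (\ref{eq:K5}) gives
\begin{equation}\label{eq:star}
\Phi_T(p_v)=\sum_{ij\in K(T)}e^{T+v}_{ij}=-\sum_{i\in T}e^{T+v}_{vi}.
\end{equation}
Hence $\Phi_T(p_v)$ spans $L(v,T)$. If $|N|=5$, then any two of the five vectors
$\Phi_{N-m}(p_v)$, $m\in N$, form a basis of $L(v,N)$, since they omit different
rows at $v$. In particular,
\begin{equation}\label{eq:L}
L(v,N)\subseteq\spn{K(N)}\qquad\text{when }|N|\leq 5.
\end{equation}

Let $\Q(p|_{V-v})$ be the field generated by the coordinates of the points other
than $p_v$. A subspace $U$ of $(\R^3)^V$ is \emph{$v$-free} if it is spanned by
vectors which have entries in this field and zero $v$-block. For example,
$\spn{X-v}$ is $v$-free. Once $U$ has been specified, a bar denotes the image in
the quotient by $U$. We call two vectors \emph{parallel}, and write
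$a\parallel b$, if they are linearly dependent. Note that a vector which is
parallel to each of two non-parallel vectors is zero.

The following lemma is a form of the classical device of moving a vertex onto the
line through two of its neighbors, see \cite{TW,W96}.

\begin{lemma}\label{lem:pole}
Let $U$ be $v$-free, let $T\subseteq V-v$ have size four, and let $ij\in K(T)$.\\
{\rm (a)} If $\bar\Phi_T(p_v)=0$, then $\bar R_{ij}=0$.\\
{\rm (b)} Let $A(x)$ be a vector whose entries are rational functions of $x$ over
$\Q(p|_{V-v})$. If $\bar\Phi_T(p_v)\parallel\bar A(p_v)$, then
$\bar R_{ij}\parallel\bar A(x)$ for all but finitely many of the points $x$ of
the line $ij$ at which $A$ is defined.
\end{lemma}

\begin{proof}
Form a matrix whose rows are a basis of $U$ with entries in $\Q(p|_{V-v})$, the
vector $\ell_{ij}(x)\Phi_T(x)$ and, in case (b), the vector $A(x)$. The minors
which use all rows are rational functions over $\Q(p|_{V-v})$ vanishing at
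$x=p_v$. The coordinates of $p_v$ are algebraically independent over this field,
so these minors vanish identically. At all but finitely many points of the line
$ij$, the rational function $\ell_{ij}(x)\Phi_T(x)$ is defined and is a nonzero
multiple of $R_{ij}$. Both assertions follow.
\end{proof}

\section{Vertices of degree four and five}\label{sec:small}

\subsection{A local lemma}

We first determine how five or fewer rows at a vertex $v$ can be minimally
dependent modulo a $v$-free subspace. The subspace need not be spanned by rows,
and we will make use of this freedom in Section~\ref{sec:exclude}.

\begin{lemma}\label{lem:local}
Let $U$ be $v$-free and let $N\subseteq V-v$ with $|N|\leq5$. Suppose that the
vectors $\bar R_{vi}$, $i\in N$, form a minimal linearly dependent family. Then
one of the following holds.
\begin{itemize}
\item[\rm (i)] $\spn{K(N)}\subseteq U+L(v,N)$.
\item[\rm (ii)] $|N|=5$, and $N$ can be labelled as $\{1,2,3,4,5\}$ so that
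$\bar e^N_{12}=\bar e^N_{34}$, $\bar e^N_{13}=\bar e^N_{24}$ and
$\bar e^N_{12}\nparallel\bar e^N_{13}$.
\end{itemize}
\end{lemma}

\begin{proof}
Vectors in $U$ have zero $v$-block. So the hypothesis says that $U\cap L(v,N)$ is
one-dimensional and is spanned by a combination of the rows $R_{vi}$ with no zero
coefficient. In particular $|N|\geq4$. If $|N|=4$, then $\bar\Phi_N(p_v)=0$, and
(i) follows from Lemma~\ref{lem:pole}(a).

Let $N=\{1,2,3,4,5\}$. The image of $L(v,N)$ modulo $U$ is one-dimensional, so
the vectors $\bar\Phi_{N-m}(p_v)$ are pairwise parallel. They are nonzero, since
each $\Phi_{N-m}(p_v)$ uses only four rows at $v$. Put $g_{ij}=\bar e^N_{ij}$ and
$s_i=\sum_{j\in N-i}g_{ij}$.

\begin{claim}\label{claim:parallel}
For all distinct $i,j,k,l\in N$ we have $g_{ij}\parallel g_{kl}$ and
$g_{ij}\parallel s_j$.
\end{claim}

\begin{proof}
We may assume that $(i,j)=(1,2)$ and $g_{12}\neq0$. Parametrize the line $12$ by
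$x=p_2+t(p_1-p_2)$. Then $\ell_{2k}(x)=t\,\ell_{2k}(p_1)$ for $k=3,4,5$, and so
\[
\bar\Phi_{N-1}(x)=\sum_{kl\in K(N-1)}\frac{\ell_{kl}(p_1)}{\ell_{kl}(x)}\,g_{kl}
=\frac1t\,(s_2-g_{12})+\sum_{kl\in\{34,35,45\}}
\frac{\ell_{kl}(p_1)}{\ell_{kl}(x)}\,g_{kl}.
\]
By Lemma~\ref{lem:pole}(b), with $T=N-5$ and $A=\Phi_{N-1}$, this vector is a
multiple of $g_{12}$ for all but finitely many $t$. The lines $34$, $35$ and $45$
cross the line $12$ at three distinct points other than $p_2$. Thus the four
coefficients on the right are functions of $t$ with distinct poles, and are
linearly independent. Reducing modulo $g_{12}$, we conclude that $s_2-g_{12}$,
$g_{34}$, $g_{35}$ and $g_{45}$ are all multiples of $g_{12}$.
\end{proof}

If the ten vectors $g_{ij}$ are pairwise parallel, then by (\ref{eq:L}) their
span equals the image of $L(v,N)$, and (i) holds. Suppose that they are not. Call
$i\in N$ \emph{mixed} if two of the four vectors $g_{ij}$ at $i$ are not
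parallel. Claim~\ref{claim:parallel} shows that a mixed vertex exists, and that
$s_i=0$ for every mixed vertex $i$. Moreover, for distinct $i,k,l$,
\begin{equation}\label{eq:mixed}
\text{if $i$ is mixed and $g_{kl}\neq0$, then $g_{ik}\nparallel g_{kl}$ and
$g_{il}\nparallel g_{kl}$.}
\end{equation}
Indeed, the other two vectors at $i$ are multiples of $g_{kl}$ by the claim. If a
third were, then $s_i=0$ would force all four to be.

We may assume that $1$ is mixed and, since $\bar\Phi_{N-1}(p_v)\neq0$, that
$g_{23}\neq0$. By (\ref{eq:mixed}), neither $g_{12}$ nor $g_{13}$ is parallel to
$g_{23}$. So both are nonzero, and $2$ and $3$ are mixed. Applying
(\ref{eq:mixed}) with $i=2$ and $kl=13$ gives $g_{12}\nparallel g_{13}$. As
$s_1=0$, one of $g_{14},g_{15}$ is nonzero, say $g_{14}$. It is a multiple of
$g_{23}$, so no two of $g_{12},g_{13},g_{14}$ are parallel. Each of the edges
$25,35,45$ is disjoint from two of the edges $12,13,14$, and hence
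$g_{25}=g_{35}=g_{45}=0$. Now (\ref{eq:K5}) gives
\[
0=s_1+s_2-\sum_{ij\in K(N)}g_{ij}=g_{12}-g_{34}-g_{35}-g_{45}=g_{12}-g_{34}.
\]
The same calculation with $s_3$ in place of $s_2$ gives $g_{13}=g_{24}$. Thus
(ii) holds.
\end{proof}

\subsection{Excluding the second alternative}\label{sec:exclude}

By (\ref{eq:K5}), the sum $e^S_{12}+e^S_{34}$ is spanned by the other eight rows
of $K(S)$, although neither summand is. The next lemma says that no edge set
behaves in this way for the difference. It shows that alternative (ii) of
Lemma~\ref{lem:local} cannot occur when $U$ is spanned by rows.

\begin{lemma}\label{lem:difference}
Let $S=\{1,2,3,4,5\}$ be any five vertices and let $H\subseteq E(K_n)$. If
$e^S_{12}-e^S_{34}\in\spn{H}$, then $R_{12}\in\spn{H}$.
\end{lemma}

\begin{proof}
Suppose not. Among all counterexamples, for all labelled sets $S$, choose one
which minimizes first $|V(H)|$ and then $|H|$. Put $w=e^S_{12}-e^S_{34}$. By
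minimality, $H$ is independent and every row of $H$ has a nonzero coefficient in
the expansion of $w$. Neither $R_{12}$ nor $R_{34}$ lies in $\spn{H}$, so $H+12$
is independent and $C=H+12+34$ is a circuit. Lemma~\ref{lem:basic}(c) gives
$|C|\leq3|V(C)|-5$, that is,
\begin{equation}\label{eq:ten}
\sum_{u\in V(C)}(6-d_C(u))\geq10.
\end{equation}
For $v\in V(H)\setminus\{1,2,3,4\}$, let $w_v$ be the part of the expansion of
$w$ which uses the rows at $v$. Since $w$ has zero $v$-block,
\begin{equation}\label{eq:split}
w_v\in L(v,N_H(v))\qquad\text{and}\qquad w-w_v\in\spn{H-v}.
\end{equation}

\begin{claim}\label{claim:five}
The vertex $5$ does not have degree four in $C$.
\end{claim}

\begin{proof}
Suppose that it does. Put $T=N_H(5)$ and work modulo $\spn{H-5}$. The vectors
$\bar R_{12}$ and $\bar R_{34}$ are independent, because $C-5$ is a proper subset
of a circuit. By (\ref{eq:split}), $\bar w$ is a multiple of $\bar\Phi_T(p_5)$.
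We have $w=A(p_5)$, where
\[
A(x)=\frac{\alpha R_{12}}{\ell_{12}(x)}-\frac{\beta R_{34}}{\ell_{34}(x)}
\]
and $\alpha,\beta$ are nonzero elements of $\Q(p|_{V-5})$.

Let $ij\in K(T)\setminus\{12,34\}$. By genericity, the line $ij$ crosses the
lines $12$ and $34$ at different points. So $\ell_{12}/\ell_{34}$ is not constant
on it, and $\bar A(x)$ takes infinitely many directions along it.
Lemma~\ref{lem:pole}(b) now gives $\bar R_{ij}=0$.

It follows from (\ref{eq:star}) that $\bar w$ is a multiple of the sum of the
vectors $\bar e^{T+5}_{ij}$ with $ij\in K(T)\cap\{12,34\}$. As $\bar R_{12}$ and
$\bar R_{34}$ are independent, both edges must occur, and so $T+5=S$. But then
$\bar e^S_{12}-\bar e^S_{34}$ is a multiple of $\bar e^S_{12}+\bar e^S_{34}$,
contrary to the same independence.
\end{proof}

By Lemma~\ref{lem:basic}(a) and Claim~\ref{claim:five}, the vertices of $S$
contribute at most $2+2+2+2+1=9$ to (\ref{eq:ten}). Hence some
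$v\in V(C)\setminus S$ has degree at most five. Put $N=N_H(v)$ and
\[
U=\spn{H-v}+\R w\subseteq\spn{H}.
\]
Then $R_{12}\notin U$, and $U$ is $v$-free because $v\notin S$. By
(\ref{eq:split}) and the independence of $H$, the combinations of the rows
$R_{vi}$, $i\in N$, which lie in $U$ are exactly the multiples of $w_v$. So
Lemma~\ref{lem:local} applies. In each of its two cases we will find a set $H'$
with $V(H')\subseteq V(H)-v$ such that $\spn{H'}$ contains $w$ but not $R_{12}$.
This will contradict the choice of $H$.

In case (i), take $H'=(H-v)\cup K(N)$. Then $\spn{H'}\subseteq\spn{H}$ by (i),
and $w\in\spn{H'}$ by (\ref{eq:L}) and (\ref{eq:split}).

In case (ii), there are distinct $a,b,c,d\in N$ such that, modulo $U$,
\[
\bar e^N_{ab}=\bar e^N_{cd},\qquad \bar e^N_{ac}=\bar e^N_{bd},\qquad
\bar R_{ab}\nparallel\bar R_{ac}.
\]
The nonzero vector $\bar R_{12}$ is not a multiple of both $\bar R_{ab}$ and
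$\bar R_{ac}$. Exchanging $b$ and $c$ if necessary, we have
$R_{12}\notin U+\R R_{ab}$. The vector $w'=e^N_{ab}-e^N_{cd}$ lies in $U$. It
does not lie in $\spn{H-v}$, for then, as $R_{ab}\notin U$, the pair $H-v$, $N$
would be a smaller counterexample. Hence $U=\spn{H-v}+\R w'$. Take
$H'=(H-v)+ab+cd$. Then $\spn{H'}=U+\R R_{ab}$, which contains $w$ but not
$R_{12}$.
\end{proof}

\section{Combinatorial characterization}\label{sec:char}

\subsection{A counting lemma}

Let $X$ be a cyclic set and let $v\in V(X)$. Contracting $X-v$ in $\MC|_X$ gives
a matroid $M_v$ on the edges of $X$ at $v$. It is represented by their rows
modulo $\spn{X-v}$, and its rank is $r(X)-r(X-v)$. Contraction creates no
coloops, so, using Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:Mv}
\text{$M_v$ has no coloops, and each of its circuits has at least four elements.}
\end{equation}

The next lemma is equivalent to the upper bound in \cite[Lemma~5.6]{CJT2} for
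$\MC$. Our proof divides the rank among the vertices along an ordering, as is
done with random orderings in \cite{Vil,JJV}. We use instead an $st$-numbering in
the sense of Lempel, Even and Cederbaum~\cite{LEC}, together with its reverse.

\begin{lemma}\label{lem:count}
If $X$ is a nonempty cyclic set, then $M_v$ has rank at most four for some
$v\in V(X)$.
\end{lemma}

\begin{proof}
Suppose that every $M_v$ has rank at least five, and let $r_v$ be its rank
function. For each partition of the edges of $X$ at $v$ into nonempty sets $A$
and $B$ we have
\begin{equation}\label{eq:six}
r_v(A)+r_v(B)\geq6.
\end{equation}
This is immediate from (\ref{eq:Mv}) if $|A|,|B|\geq3$. If, say, $|B|\leq2$, then
$r_v(B)=|B|$, and $r_v(A)\geq5-(|B|-1)$ because deleting the first element of $B$
does not lower the rank.

Let $Y$ be an end-block of the graph $X$, and choose $s\in V(Y)$ so that no other
vertex of $Y$ is a cut vertex of $X$. The other vertices have all their edges in
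$Y$. As their degrees are at least four, $Y$ is 2-connected and has $m\geq5$
vertices. We can list these vertices, starting with $s$, so that each one except
the first and the last has both an earlier and a later neighbor. To do so, begin
with $s$ and one of its neighbors in $Y$. While some vertex is unlisted,
2-connectivity provides a path in $Y$ with distinct listed ends and a nonempty
unlisted interior. Insert the interior vertices directly after the earlier end,
in the order in which the path visits them from that end.

Let $B_v$ and $A_v$ be the sets of edges of $Y$ which join $v$ to earlier and to
later vertices, respectively. Build up $Y$ by adding the sets $B_v$ in order. The
edges present before $B_v$ is added lie in $X-v$, so by submodularity this step
raises the rank by at least $r_v(B_v)$. Thus $r(Y)\geq\sum_v r_v(B_v)$, and the
reverse order gives $r(Y)\geq\sum_v r_v(A_v)$. Add these inequalities. The first
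and last vertices contribute at least one each, and (\ref{eq:six}) applies to all
the others. Hence $2r(Y)\geq6(m-2)+2$, contrary to Lemma~\ref{lem:basic}(c).
\end{proof}

\subsection{The rank formula}

A \emph{proper $K_5$-sequence} is a sequence $(C_1,\dots,C_t)$, possibly empty,
of edge sets of copies of $K_5$ in $K_n$, none of which is contained in the union
of its predecessors. We write $C_{\leq t}$ for the union of its terms. The easy
half of the rank formula is the following case of \cite[Lemma~3.3]{CJT2}.

\begin{lemma}\label{lem:upper}
Let $M$ be a $K_5$-matroid on $E(K_n)$. Then $r_M(X)\leq|X\cup C_{\leq t}|-t$ for
every $X\subseteq E(K_n)$ and every proper $K_5$-sequence $(C_1,\dots,C_t)$.
\end{lemma}

\begin{proof}
Choose an edge $f_i\in C_i$ which lies in no earlier term, and delete
$f_t,\dots,f_1$ from $X\cup C_{\leq t}$ in this order. The circuit $C_i$ is
intact when $f_i$ is deleted, so the rank never changes.
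\end{proof}

We can now prove the theorem of Clinch, Jackson and Tanigawa.

\begin{theorem}\label{thm:main}
Let $X\subseteq E(K_n)$.\\
{\rm (a)} In $\MC$ we have
\[
r(X)=\min\{|X\cup C_{\leq t}|-t:\ (C_1,\dots,C_t)\text{ is a proper
$K_5$-sequence in }K_n\}.
\]
{\rm (b)} If $X$ is a nonempty cyclic flat of $\MC$, then some $v\in V(X)$
satisfies $K(N_X(v))\subseteq X$ and has degree three in a base of $X$.
\end{theorem}

\begin{proof}
We begin with (b). By Lemma~\ref{lem:count}, some $M_v$ has rank at most four. By
(\ref{eq:Mv}), each connected component of $M_v$ has rank at least three, so
$M_v$ is connected. Hence, for any distinct $a,b\in N_X(v)$, there is a circuit
$\{vi:i\in N\}$ of $M_v$ with $a,b\in N$, and it has at most five elements. Apply
Lemma~\ref{lem:local} with $U=\spn{X-v}$. Alternative (ii) is impossible by
Lemma~\ref{lem:difference}, so $R_{ab}\in U+L(v,N)\subseteq\spn{X}$. Since $X$ is
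a flat, $ab\in X$. This proves that $K(N_X(v))\subseteq X$.

Let $N_X(v)=\{v_1,\dots,v_k\}$, where $k\geq4$. Then $X$ contains the circuits
\begin{equation}\label{eq:fan}
K(\{v,v_1,v_2,v_3,v_i\}),\qquad i=4,\dots,k.
\end{equation}
Add $vv_1,vv_2,vv_3$ to a base of $X-v$. The resulting set is independent by
Lemma~\ref{lem:basic}(a), and the circuits (\ref{eq:fan}) show that it spans $X$.
This proves (b), and shows that $r(X)=r(X-v)+3$.

For (a), we show by induction on $|X|$ that every flat $X$ contains a proper
$K_5$-sequence of length $|X|-r(X)$. This is trivial if $X=\emptyset$. If $f$ is
a coloop of $\MC|_X$, then $X-f$ is a flat, and a sequence for $X-f$ also serves
for $X$. Otherwise $X$ is a nonempty cyclic flat, and we take $v$ as above. The
set $X-v$ is a flat, since every vector in $\spn{X-v}$ has zero $v$-block. Append
the $k-3$ sets (\ref{eq:fan}) to a sequence for $X-v$. Each of them brings a new
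edge $vv_i$, so the result is proper, and its length is
\[
|X-v|-r(X-v)+k-3=|X|-r(X).
\]

Now let $X$ be arbitrary, and take such a sequence $(C_1,\dots,C_t)$ for
$\cl(X)$. Then $|X\cup C_{\leq t}|-t\leq|\cl(X)|-t=r(X)$. Together with
Lemmas~\ref{lem:basic}(b) and~\ref{lem:upper}, this proves (a).
\end{proof}

The maximality theorem of \cite{CJT1} follows at once.

\begin{corollary}\label{cor:max}
Every independent set of a $K_5$-matroid $M$ on $E(K_n)$ is independent in $\MC$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:upper} and Theorem~\ref{thm:main}(a) give $r_M(X)\leq r(X)$ for
all $X\subseteq E(K_n)$.
\end{proof}

\section{Problems and Remarks}\label{sec:close}

\begin{enumerate}
\item Lemma~\ref{lem:local} has a counterpart in the theory of line arrangements.
For $|N|=5$, the image of $L(v,N)$ modulo $U$ is the image at $p_v$ of the
vector-valued form $\sum g_{ij}\,d\log\ell_{ij}$. Asking when this form has rank
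one leads to the resonance variety of the ten lines joining five general points.
Pereira~\cite[Section~5]{Per} records that its components correspond to five
pencils of lines and five pencils of conics. Alternative (ii) comes from the
pencil of conics through $p_1,\dots,p_4$, whose singular members are
$\ell_{12}\ell_{34}$, $\ell_{13}\ell_{24}$ and $\ell_{14}\ell_{23}$.

\item The relations (\ref{eq:K5}) belonging to the terms of a proper
$K_5$-sequence are linearly independent, since each involves a new edge. So the
sequence constructed for a flat $X$ in the proof of Theorem~\ref{thm:main} gives
an explicit basis for the linear dependences among the rows of $X$.

\item The simple fractions in $\Phi_T$ are specific to the cofactor matrix, and
we have not reproved the result of \cite{Gr26}. Is there an equally short
treatment of vertices of degree five for the 3-dimensional rigidity matrix? The
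proof of Lemma~\ref{lem:count} and the deduction of (a) from (b) apply to that
matrix unchanged.
\end{enumerate}

\end{document}
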